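\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator\Des{Des}
\DeclareMathOperator\cDes{cDes}
\DeclareMathOperator\GDes{GDes}
\DeclareMathOperator\cGDes{cGDes}
\DeclareMathOperator\maj{maj}
\DeclareMathOperator\pat{pat}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\st{st}
\newcommand{\A}{\mathcal A}
\newcommand{\Cl}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Po}{\mathcal P}
\newcommand{\ZZ}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
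\newtheorem{observation}[theorem]{Observation}

\title{Explicit cyclic descents on conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An explicit cyclic descent extension is constructed on every conjugacy class of the symmetric group which carries one. This solves a problem of Adin, Heged\"us and Roichman, previously solved for involutions. The construction uses geometric descent sets for permutations drawn on a circle, together with a descent-set-preserving bijection between $n$-cycles and permutations whose inverse has major index $1$ modulo $n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Cyclic descents of permutations go back to Klyachko~\cite{Klyachko} and Cellini~\cite{Cellini}, and Rhoades~\cite{Rhoades} found an analogue for rectangular tableaux. The features shared by these examples were turned into axioms in~\cite{ARR}. Write $[n]:=\{1,\dots,n\}$.

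\begin{definition}
Let $\mathcal T$ be a finite set with a map $\Des:\mathcal T\to 2^{[n-1]}$. A \emph{cyclic descent extension} consists of a map $\cDes:\mathcal T\to 2^{[n]}$ and a bijection $p:\mathcal T\to\mathcal T$ such that, for every $T\in\mathcal T$,
\[
\begin{array}{rl}
\text{(extension)} & \cDes(T)\cap[n-1]=\Des(T),\\
\text{(equivariance)} & \cDes(p(T))=1+\cDes(T) \pmod n,\\
\text{(non-Escher)} & \varnothing\subsetneq\cDes(T)\subsetneq[n].
\end{array}
\]
\end{definition}

Let $\Cl_\lambda\subseteq S_n$ be the conjugacy class of cycle type $\lambda$, with the usual descent set $\Des(\pi):=\{i:\pi(i)>\pi(i+1)\}$. Adin, Heged\"us and Roichman proved the following by a study of higher Lie characters.

\begin{theorem}[\cite{AHR}]\label{thm:AHR}
The class $\Cl_\lambda$ has a cyclic descent extension if and only if $\lambda$ is not of the form $(r^s)$ with $r$ square-free.
\end{theorem}

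Their proof does not produce the maps, and they raised the following problem.

\begin{problem}[\cite{AHR}; see {\cite[Problem 1.5]{AR}}]\label{prob:main}
Describe a cyclic descent extension explicitly, for each conjugacy class that has one.
\end{problem}

Adin and Roichman~\cite[Theorem 1.6]{AR} solved this problem for classes of involutions. The parallel problem for skew tableaux was solved by Huang~\cite{Huang}. Here we solve Problem~\ref{prob:main} for all classes.

\begin{theorem}\label{thm:main}
Let $\lambda\vdash n$ be not of the form $(r^s)$ with $r$ square-free. Then the explicit pair $(\cDes,p)$ defined in~\eqref{eq:final} is a cyclic descent extension on $\Cl_\lambda$, and $p^n=\mathrm{id}$. The maps $\cDes$, $p$ and $p^{-1}$ can be evaluated
\begin{itemize}
\item[(a)] in time polynomial in $n$, if $\lambda$ has two distinct parts or $\lambda=(n)$;
\item[(b)] in time polynomial in $n$ and $s!$, if $\lambda=(r^s)$.
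\end{itemize}
\end{theorem}

The proof is bijective and does not use Theorem~\ref{thm:AHR}, so it also proves the existence part of that theorem without characters. One step, needed only for $\lambda=(r^s)$ with $s\ge2$, is a recursive sieve on permutations of at most $s$ letters. It accounts for the $s!$ in (b), which we have not been able to remove.

The plan is the one used in~\cite{AR} for matchings: find a statistic whose cyclic symmetry is evident, and then transport it to the descent set. When there are at least two cycle lengths the statistic is simple.

\begin{definition}\label{def:geo}
Assume that $\lambda$ has two distinct parts, and let $\pi\in\Cl_\lambda$. Place $1,\dots,n$ clockwise on a circle, and let $\ell(i)$ be the length of the cycle of $\pi$ containing $i$. An \emph{arc} is a maximal set of consecutive points of the circle on which $\ell$ is constant. The \emph{cyclic geometric descent set} $\cGDes(\pi)$ consists of all $i\in[n]$ for which, with addition modulo $n$, either
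\begin{enumerate}
\item $\ell(i)>\ell(i+1)$; or
\item $i$ and $i+1$ lie in the same arc, and $\pi(i+1)$ precedes $\pi(i)$ when the circle is read clockwise from the first point of that arc.
\end{enumerate}
Put $\GDes(\pi):=\cGDes(\pi)\cap[n-1]$.
\end{definition}

\begin{example}
For $\pi=(1,4,6)(2,3)(5)$ the arcs are $\{6,1\}$, $\{2,3\}$, $\{4\}$ and $\{5\}$, and $\cGDes(\pi)=\{1,2,4\}$.
\end{example}

On involutions this statistic differs from its namesake in~\cite{AR}. Rotating the circle clearly rotates $\cGDes$, so the content lies in the following statement.

\begin{theorem}\label{thm:geo}
If $\lambda$ has two distinct parts, then there is an explicit bijection $\Phi:\Cl_\lambda\to\Cl_\lambda$, computable in polynomial time in both directions, such that
\[
\GDes(\Phi(\pi))=\Des(\pi)\qquad(\forall\pi\in\Cl_\lambda).
\]
\end{theorem}

Plain rotation cannot work for $\lambda=(r^s)$, since it fixes the permutation $(1,2,\dots,n)^s$. For these classes we use the next result. Let $\maj(\sigma)$ be the sum of the elements of $\Des(\sigma)$, and let
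\[
\K_n:=\{\sigma\in S_n:\ \maj(\sigma^{-1})\equiv1\pmod n\}.
\]

\begin{theorem}\label{thm:maj}
For every $n\ge2$ there is an explicit descent-set-preserving bijection $\K_n\to\Cl_{(n)}$, computable in polynomial time in both directions.
\end{theorem}

The underlying equidistribution is known from the work of Klyachko~\cite{Klyachko}, Kra\'skiewicz and Weyman~\cite{KW}, and Gessel and Reutenauer~\cite{GR}. See Ahlbach and Swanson~\cite{AS} for an approach through cyclic sieving. We know of no earlier direct bijection.

Section~\ref{sec:prel} collects notation and tools. Theorem~\ref{thm:geo} is proved in Section~\ref{sec:geo}, Theorem~\ref{thm:maj} in Section~\ref{sec:maj}, and Theorem~\ref{thm:main} in Section~\ref{sec:CDE}. Section~\ref{sec:final} answers a second question from~\cite{AR} and states an open problem.

\section{Preliminaries}\label{sec:prel}

\subsection{Permutations and words}

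For a word $w=w_1\cdots w_n$ over a totally ordered set, let $\Des(w):=\{i:w_i>w_{i+1}\}$. Functions on $[n]$, including permutations, are regarded as words. Tuples are compared lexicographically, and $\Des(u,v,\dots)$ is the descent set of the word $i\mapsto(u_i,v_i,\dots)$. Permutations are multiplied from right to left.

If $\pi\in S_n$ preserves $A\subseteq[n]$, then $\pi_A\in S_{|A|}$ is its restriction to $A$, with the elements of $A$ renamed $1,\dots,|A|$ in increasing order. When $A$ is the support of a cycle, $\pi_A$ is called the \emph{pattern} of that cycle.

A bijection is \emph{fast} if it and its inverse are computable in polynomial time. For statistics $\mathsf s,\mathsf s'$ on a set $\A$, we write $\mathsf s\sim\mathsf s'$ to mean that we construct a fast bijection $\Phi:\A\to\A$ with $\mathsf s'\circ\Phi=\mathsf s$.

\subsection{Linear extensions}

A total order $P$ on an $n$-element set $V$ is identified with its increasing listing $P_1\cdots P_n$. For a second total order $\omega$ put
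\[
\Des_\omega(P):=\{i:\ P_i>_\omega P_{i+1}\}.
\]
Let $L(\Po)$ be the set of linear extensions of a poset $\Po$ on $V$. The next lemma is a bijective form of a standard fact on labeled posets~\cite[\S3.15]{EC1}. For shuffles, compare~\cite{BS}.

\begin{lemma}\label{lem:flip}
If the total orders $\omega$ and $\omega'$ agree on every covering pair of $\Po$, then $\Des_\omega\sim\Des_{\omega'}$ on $L(\Po)$.
\end{lemma}

\begin{proof}
Take the lowest pair $u,v$ which is adjacent in $\omega$ and is ordered oppositely by $\omega'$. Interchange $u$ and $v$ in $\omega$. If they are adjacent in $P$, interchange them in $P$ as well. This is allowed, since comparable elements which are adjacent in $P$ form a covering pair. In either case the descent set is unchanged, and the operation on $P$ is an involution. After at most $\binom n2$ such steps, $\omega$ becomes $\omega'$.
\end{proof}

If $\Po$ is generated by a family of chains, then every covering pair consists of consecutive elements of one of these chains. Only such pairs need to be checked.

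For a permutation $f$ of $V$, let $f^P\in S_n$ be obtained from $f$ by renaming $P_i$ as $i$. When $f$ is understood, put
\[
D(P,Q):=\{i:\ f(P_i)>_Qf(P_{i+1})\},
\]
so that $\Des(f^P)=D(P,P)$.

\begin{corollary}\label{cor:flip}
Let $\A\subseteq S_n$. Suppose that each $\pi\in\A$ determines, in polynomial time, a poset $\Po_\pi$ on $[n]$ with $12\cdots n\in L(\Po_\pi)$, and two total orders $\omega_\pi,\omega'_\pi$ which agree on its covering pairs. Assume that
\begin{itemize}
\item[(i)] for $P\in L(\Po_\pi)$ we have $\pi^P\in\A$, and the renaming carries the poset and the two orders of $\pi$ to those of $\pi^P$; and
\item[(ii)] distinct $P\in L(\Po_\pi)$ give distinct $\pi^P$.
\end{itemize}
Then $\Des_{\omega_\pi}(12\cdots n)\sim\Des_{\omega'_\pi}(12\cdots n)$ on $\A$.
\end{corollary}

\begin{proof}
The sets $\{\pi^P:P\in L(\Po_\pi)\}$ partition $\A$, and each is a copy of $L(\Po_\pi)$. Apply the algorithm of Lemma~\ref{lem:flip}, which does not depend on the names of the elements.
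\end{proof}

\subsection{Cyclic descents of tableaux}

For a standard Young tableau $T$, the set $\Des(T)$ consists of all $i$ such that $i+1$ lies in a lower row than $i$. We need Huang's theorem for straight shapes only.

\begin{theorem}[\cite{Huang}]\label{thm:Huang}
Let $\mu\vdash n$ be a partition which is not a hook. On the standard Young tableaux of shape $\mu$, let $\phi:=\mathrm{rot}_{NW}^{-1}\circ\mathrm{pro}\circ\mathrm{rot}_{SE}$, and extend $\Des$ by declaring $n\in\cDes(T)$ if and only if $1\in\Des(\phi T)$. Then $(\cDes,\phi)$ is a cyclic descent extension.
\end{theorem}

Here $\mathrm{pro}$ is promotion. Each of Huang's bijections $\mathrm{rot}_{SE}$ and $\mathrm{rot}_{NW}$ cyclically shifts the entries beyond a threshold which lie between two cells of the boundary. A preimage can therefore be found among $O(n^3)$ candidates, and $\phi$ is fast.

The order of $p$ can always be corrected; compare~\cite[Lemma 2.2]{ARR}.

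\begin{lemma}\label{lem:order}
From a cyclic descent extension $(\cDes,p)$ one obtains an extension $(\cDes,\tilde p)$ with $\tilde p^{\,n}=\mathrm{id}$. Evaluating $\tilde p$ takes at most $n$ applications of $p^{\pm1}$.
\end{lemma}

\begin{proof}
Let $J=\cDes(T)$ have $d$ distinct rotations, so that $d\mid n$. Put $\tilde p(T):=p^{1-d}(T)$ if $1+J$ is the lexicographically first of them, and $\tilde p(T):=p(T)$ otherwise. Then $\cDes(\tilde p(T))=1+J$. The first case occurs exactly once in $d$ consecutive steps, so $\tilde p^{\,d}(T)=T$.
\end{proof}

\section{Several cycle lengths: equidistribution results}\label{sec:geo}

The bijection of Theorem~\ref{thm:geo} has two stages. The first separates cycles of different lengths. The second changes the point from which the circle is read.

\subsection{Separating cycles}

Let $A$ and $B$ be disjoint totally ordered sets, and let $f$ be a permutation of $A\sqcup B$ which preserves both. Let $\mathcal S$ be the set of shuffles of $A$ and $B$, and let $Q_0\in\mathcal S$ be the shuffle in which all of $A$ precedes all of $B$.

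\begin{lemma}\label{lem:sep}
If no cycle of $f$ in $A$ has the same pattern as a cycle of $f$ in $B$, then $D(P,P)\sim D(P,Q_0)$ on $\mathcal S$.
\end{lemma}

The equidistribution itself is a theorem of Adin, Elizalde, Gessel and Roichman~\cite{AEGR}. They give, for each $S$, a bijection between the elements whose descent set is contained in $S$. We need one that preserves the descent set exactly. The chain of corrections below resembles the switches of Elizalde~\cite{Elizalde}.

\begin{proof}
A \emph{cell} is a pair $z=(a,b)\in A\times B$, and $f$ acts on cells coordinatewise. Identify a shuffle with the set of cells $(a,b)$ for which $b$ precedes $a$. Shuffles then become the Young diagrams in a rectangle, and $Q_0$ is the empty diagram. Let $t_z$ be the involution of $\mathcal S$ which interchanges $a$ and $b$ if they are adjacent, and does nothing otherwise. As in Lemma~\ref{lem:flip},
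\[
D(t_{f^{-1}z}P,\,t_zQ)=D(P,Q)\qquad\text{whenever }t_zQ\ne Q.
\]

If the diagram $Q$ is built by adding the cells $z_1,\dots,z_d$ in this order, put
\[
\Psi_Q:=t_{f^{-1}z_d}\cdots t_{f^{-1}z_1}.
\]
Any two such orders are connected by interchanges of consecutive cells with no common coordinate. The preimages of such cells also have no common coordinate, so their involutions commute. Hence $\Psi_Q$ is well defined. It satisfies $D(\Psi_QR,Q)=D(R,Q_0)$ for all $R\in\mathcal S$, and
\begin{equation}\label{eq:step}
\Psi_{t_zQ}=t_{f^{-1}z}\Psi_Q\qquad\text{whenever }t_zQ\neq Q.
\end{equation}
The required map is $P\mapsto\Psi_P^{-1}P$. To see that it is a fast bijection it suffices, given $R$, to find in polynomial time some $P$ with $\Psi_PR=P$.

Let a diagram $\Lambda$ grow, one cell at a time, from the empty diagram to the rectangle. We maintain a solution $Q$ of
\[
Q=(\Psi_QR)\cap\Lambda,
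\]
starting with $Q=Q_0$. The final solution is the desired $P$. Suppose that $Q$ is a solution for $\Lambda$, and let $\Lambda'=\Lambda\cup\{z\}$ with $z=(a,b)$. Define $Q^{0}:=Q$ and $Q^{j+1}:=(\Psi_{Q^j}R)\cap\Lambda'$. Then $Q^1$ is $Q$ or $Q\cup\{z\}$. By~\eqref{eq:step} and induction, $Q^{j+1}$ and $Q^j$ differ at most in the cell $f^{-j}z$. Let $h\le|A||B|$ be the length of the orbit of $z$. We claim that $Q^{j+1}=Q^j$ for some $j<h$, which gives a solution for $\Lambda'$.

Suppose not. Then the whole orbit of $z$ lies in $\Lambda'$, and $z$ belongs to $Q^1,\dots,Q^h$. Since $z$ is a corner of $\Lambda'$, a cell of $\Lambda'$ in the row or column of $z$ belongs to every diagram containing $z$. Thus no $f^{-j}z$ with $0<j<h$ shares a coordinate with $z$. Consequently the cycles of $a$ and $b$ both have length $h$, and the $h$ pairs $\{f^{-j}a,f^{-j}b\}$ are disjoint. Each pair is adjacent when it is interchanged, so by disjointness each is already adjacent in $Q$. The map $f^{-j}a\mapsto f^{-j}b$ is therefore order-preserving, and the two cycles have the same pattern. This is a contradiction.
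\end{proof}

Let $\pat(i)$ be the pattern of the cycle of $\pi$ containing $i$. Order the patterns by length and then lexicographically. We suppress the dependence of $\ell$ and $\pat$ on $\pi$.

\begin{corollary}\label{cor:sep}
On every conjugacy class, $\Des(\pi)\sim\Des(\ell,\pi)$ and $\Des(\pi)\sim\Des(\pat,\pi)$.
\end{corollary}

\begin{proof}
Let $w$ be $\ell$ or $\pat$, and use induction on the number of its values. Let $A$ be the set on which $w$ is minimal, and $B$ its complement. The permutations with given $\pi_A$ and $\pi_B$ correspond to shuffles, and we apply Lemma~\ref{lem:sep} to them. The resulting statistic depends only on the set $A$, on $\Des(\pi_A)$ and on $\Des(\pi_B)$. The statistic $\Des(w,\pi)$ depends in the same way on $A$, $\Des(\pi_A)$ and $\Des(w,\pi_B)$. Keep $A$ and $\pi_A$, and apply the inductive bijection to $\pi_B$.
\end{proof}

\subsection{Itineraries}

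Fix a partition of $[n]$ into intervals $I_1<\dots<I_e$, and let $\iota(i)$ be the index of the interval containing $i$. Let $W\subseteq S_n$ be the subgroup preserving each interval, and let $\A$ be an orbit of $W$ acting on $S_n$ by conjugation. The \emph{itinerary} of $i$ under $\pi\in\A$ is the periodic sequence
\[
(\iota(i),\,\iota(\pi i),\,\iota(\pi^2i),\,\dots),
\]
as in~\cite{GR}. The same itineraries occur for all $\pi\in\A$. A \emph{labeling} is a function $\beta$ from these itineraries to a totally ordered set, such that an itinerary with a smaller first letter has a smaller label. Write $\beta_\pi(i)$ for the label of the itinerary of $i$.

\begin{lemma}\label{lem:itin}
For any two labelings $\beta$ and $\beta'$ we have $\Des(\beta_\pi,\pi)\sim\Des(\beta'_\pi,\pi)$ on $\A$.
\end{lemma}

\begin{proof}
By periodicity, the itinerary of $i$ determines that of $\pi^{-1}i$. Hence
\[
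\beta^+_\pi(i):=(\beta_\pi(i),\,\beta_\pi(\pi^{-1}i))
\]
defines a labeling $\beta^+$. We first treat the case $\beta'=\beta^+$, using Corollary~\ref{cor:flip}.

Let $\Po_\pi$ be generated by the relations $i<j$ for $\iota(i)<\iota(j)$, and by the chains $\pi(K)$ in their natural order, where $K$ runs over the fibers of $\beta_\pi$. Let $\omega_\pi$ and $\omega'_\pi$ order the points by $(\beta_\pi,\pi)$ and $(\beta'_\pi,\pi)$, respectively. These orders agree on points from different intervals. They also agree on each $\pi(K)$, because the second component of $\beta^+_\pi$ is constant there.

Renaming by a linear extension is conjugation by an element of $W$, so it respects itineraries. It also preserves the order of each $\pi(K)$, which is all that is used to break ties between labels. This gives (i). If $\pi^P=\pi^{P'}$, then the map $P_i\mapsto P'_i$ preserves itineraries. It thus maps each chain $\pi(K)$ to itself, preserving the order, and is the identity. This gives (ii).

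Now replace $\beta$ by $\beta^+$ repeatedly, renumbering the labels by their ranks each time. After at most $n$ steps the fibers stop changing. Then $\pi^{-1}$ maps fibers into fibers, and so do all its powers. Since each fiber lies in one interval, all points of a fiber have the same itinerary. We may therefore assume that $\beta$, and likewise $\beta'$, is injective.

In this case apply Corollary~\ref{cor:flip} once more, with the same definitions. Each $\pi(K)$ is now a fiber of both $\beta_\pi$ and $\beta'_\pi$, so the two orders agree on it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:geo}}

By Corollary~\ref{cor:sep} it suffices to show that $\Des(\ell,\pi)\sim\GDes(\pi)$. Fix the word $\ell$, and let $I_1<\dots<I_e$ be the maximal intervals of $[n]$ on which it is constant. The permutations with this word form a union of $W$-orbits. If $i$ and $i+1$ lie in different intervals, then $i$ belongs to either statistic exactly when $\ell(i)>\ell(i+1)$.

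Every arc is one of the intervals, or is $I_e\cup I_1$. Let $u^*$ be the index of the interval with which the arc containing $I_u$ begins. Inside the intervals, the two statistics are $\Des(\beta_\pi,\pi)$ and $\Des(\beta'_\pi,\pi)$ for the labelings
\[
\beta(u_0,u_1,\dots):=u_0,\qquad
\beta'(u_0,u_1,\dots):=\bigl(u_0,\ (u_1-u_0^*)\bmod e\bigr),
\]
with residues taken in $\{0,\dots,e-1\}$. Lemma~\ref{lem:itin} completes the proof. \qed

\section{Cycles and the major index}\label{sec:maj}

We join $\K_n$ to $\Cl_{(n)}$ by a sequence of intermediate sets. Permutations are encoded by increasing sequences which wind around a circle, a device familiar from the theory of alcoved polytopes~\cite{LP}.

\subsection{Configurations}

Fix $n\ge2$, and put $N:=2n^2$, $o_j:=2nj$ for $j\in[n]$, and
\[
\Pi:=\{x\in\ZZ^n:\ 0\le x_{j+1}-x_j\le N\ \text{ for }1\le j<n\}.
\]
In this section $\equiv$ and the word ``residue'' refer to the modulus $N$.

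\begin{definition}
For an integer $t\ge0$, a \emph{$t$-configuration} is a triple $(\sigma,x,y)\in S_n\times\ZZ^n\times\Pi$ such that
\begin{itemize}
\item[(C1)] $x_j=\max\bigl(o_j,\ \min(o_j+t,\ y_j+2)\bigr)$ for all $j$;
\item[(C2)] $y_{\sigma(j)}\equiv x_j$ for all $j$;
\item[(C3)] $\sum_j(x_j-y_j)=N$.
\end{itemize}
\end{definition}

The set $\Pi$ contains $o$, and is closed under coordinatewise maxima and minima and under adding constants. Hence (C1) implies $x\in\Pi$.

\begin{lemma}\label{lem:res}
In a $t$-configuration, each residue is taken by at most two of the $x_j$, and by at most one if $t$ is odd or zero. If $t$ is even, then all coordinates of $x$ and $y$ are even.
\end{lemma}

\begin{proof}
Call $j$ \emph{pinned} if $x_j\in\{o_j,o_j+t\}$. If $j$ is not pinned, then $x_j=y_j+2\equiv x_{\sigma^{-1}(j)}+2$. Since $2n<N$, every cycle of $\sigma$ contains a pinned index. Going back to the nearest one, we write $j=\sigma^d(i)$ with $i$ pinned and $0\le d<n$, and obtain
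\[
x_j\equiv o_i+2d\qquad\text{or}\qquad x_j\equiv o_i+2d+t.
\]
The pair $(i,d)$ determines $j$, and the $n^2$ numbers $o_i+2d$ are even and have distinct residues. All the claims follow.
\end{proof}

\begin{lemma}\label{lem:ends}
The projection $(\sigma,x,y)\mapsto\sigma$ is a fast bijection
\begin{itemize}
\item[(a)] from the $0$-configurations onto $\K_n$; and
\item[(b)] from the $(nN+1)$-configurations onto $\Cl_{(n)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Here $x=o$. Given $\sigma$, the vectors $y\in\Pi$ satisfying (C2) are
\[
y_i=2n\,\sigma^{-1}(i)+N\bigl(m-|\{d\in\Des(\sigma^{-1}):d\ge i\}|\bigr)\qquad(m\in\ZZ).
\]
Condition (C3) reads $\maj(\sigma^{-1})-nm=1$.

(b) Let $t=nN+1$. We claim that (C1) may be replaced by
\begin{equation}\label{eq:max}
x_j=\max(o_j,\ y_j+2)\qquad(\forall j).
\end{equation}
Under either condition $x\in\Pi$, and (C3) yields an index $j$ with $x_j>y_j+2$, so that $x_j=o_j\le N$. Then $x_i\le nN<o_i+t$ for all $i$, and the two conditions coincide.

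By~\eqref{eq:max} all the differences $x_j-y_j$ are positive. By (C2), their sum over a cycle of $\sigma$ is a multiple of $N$. So (C3) forces $\sigma$ to be an $n$-cycle.

Conversely, fix an $n$-cycle $\sigma$. Define integers $h_1,\dots,h_n$ by $h_1=0$, $\sigma^{h_j}(1)=j$ and $0<h_{j+1}-h_j<n$. Define $(v_h)_{h\in\ZZ}$ by $v_{h_j+mn}:=o_j+mN$. Consider the system
\begin{equation}\label{eq:u}
u_{h+n}=u_h+N,\qquad u_h=\max(v_h,\ u_{h-1}+2)\qquad(h\in\ZZ).
\end{equation}
Iterating the second equation and using $2n<N$ shows that its unique solution is $u_h=\max_{0\le d<n}(v_{h-d}+2d)$. This solution is increasing, and $x_j:=u_{h_j}$, $y_j:=u_{h_j-1}$ satisfy $y\in\Pi$, \eqref{eq:max}, (C2) and (C3).

For uniqueness, take any configuration with permutation $\sigma$. Put $u_0:=x_1$ and $u_h-u_{h-1}:=x_j-y_j$, where $j=\sigma^h(1)$. Then $u$ is increasing, $u_{h+n}=u_h+N$, and $u_h\equiv x_{\sigma^h(1)}$. The number $u_{h_{j+1}}-u_{h_j}$ lies strictly between $0$ and $N$ and is congruent to $x_{j+1}-x_j$, so the two are equal. Hence $x_j=u_{h_j}$ and $y_j=u_{h_j-1}$, and $u$ solves~\eqref{eq:u}.
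\end{proof}

\subsection{Proof of Theorem~\ref{thm:maj}}

Let $t$ be even. In a $t$-configuration, call $\{i,i+1\}$ a \emph{tight pair} if $y_{i+1}-y_i\in\{0,N\}$. By Lemma~\ref{lem:res} and (C2), tight pairs are disjoint. Two $t$-configurations are \emph{equivalent} if they have the same $x$ and $y$, and their permutations differ by interchanging the values $i$ and $i+1$ for some tight pairs.

\begin{lemma}\label{lem:sweep}
Let $t\ge0$ be even, and let $\varepsilon=\pm1$ with $t+\varepsilon>0$.
\begin{itemize}
\item[(a)] Subtracting $\varepsilon$ from all odd coordinates of $x$ and $y$ is a fast bijection from the $(t+\varepsilon)$-configurations onto the equivalence classes of $t$-configurations.
\item[(b)] For $t>0$, the $(t-1)$-configuration and the $(t+1)$-configuration belonging to one class have permutations with the same descent set.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The map on $\ZZ$ which subtracts $\varepsilon$ from odd numbers and fixes even ones is weakly increasing, and commutes with adding even numbers. It therefore preserves $\Pi$ and (C2), and turns (C1) for $t+\varepsilon$ into (C1) for $t$. It preserves (C3) because, by (C2), $x$ and $y$ have equally many odd coordinates.

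Conversely, fix a $t$-configuration $(\sigma,x,y)$. We seek a $(t+\varepsilon)$-configuration $(\sigma',x+\xi,y+\eta)$ with $\xi,\eta\in\{0,\varepsilon\}^n$ and with $(\sigma',x,y)$ equivalent to $(\sigma,x,y)$. The requirements are exactly the following.
\begin{enumerate}
\item $\xi_j=\max\bigl(o_j,\min(o_j+t+\varepsilon,\ y_j+\eta_j+2)\bigr)-x_j$ for all $j$.
\item $\eta_{\sigma'(j)}=\xi_j$ for all $j$.
\item $\eta_i\le\eta_{i+1}$ if $y_{i+1}=y_i$, and $\eta_i\ge\eta_{i+1}$ if $y_{i+1}=y_i+N$.
\end{enumerate}
The right side of (1) always lies in $\{0,\varepsilon\}$. If $x_j\ne y_j+2$, then $y_j+2\le o_j-2$ or $y_j+2\ge o_j+t+2$, and the right side does not depend on $\eta_j$.

There are $n^2>n$ even residues, so one of them is not taken by $x$, and hence not by $y$. Starting there, sweep through the even residues in increasing cyclic order. Suppose we have reached the residue $z$. For each $j$ with $x_j\equiv z$, requirement (1) determines $\xi_j$: either $\eta_j$ is irrelevant, or $y_j\equiv z-2$ and $\eta_j$ is already known. Next consider the indices $i$ with $y_i\equiv z$. If they do not form a tight pair, then $\sigma'^{-1}(i)=\sigma^{-1}(i)$ and (2) determines $\eta_i$. If they do, then (2) determines their two $\eta$-values up to order, and (3) determines the order.

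Thus $\xi$ and $\eta$ are unique, and they satisfy (1)--(3) for a suitable $\sigma'$. This $\sigma'$ is unique as well, since the coordinates of $x+\xi$ have distinct residues by Lemma~\ref{lem:res}.

(b) The two permutations differ by interchanging disjoint pairs of consecutive values. This can affect a descent at $j$ only if $\{\sigma(j),\sigma(j+1)\}$ is a tight pair $\{i,i+1\}$. In that case $x_{j+1}-x_j\in\{0,N\}$. Both $x+\xi$ and $y+\eta$ lie in $\Pi$ and have distinct residues, so
\[
\xi_j<\xi_{j+1}\iff x_{j+1}=x_j,\qquad \eta_i<\eta_{i+1}\iff y_{i+1}=y_i,
\]
and the opposite strict inequalities hold otherwise. By (2), $\sigma'(j)=i$ if and only if $x_{j+1}-x_j=y_{i+1}-y_i$. This condition does not involve $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maj}]
A $0$-configuration has no tight pairs. Lemma~\ref{lem:sweep} therefore gives descent-set-preserving bijections between the $t$-configurations for $t=0,1,3,5,\dots,nN+1$. There are $O(n^3)$ steps, and Lemma~\ref{lem:ends} identifies the two ends.
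\end{proof}

\begin{example}
Let $\sigma=2134\in\K_4$, so that $N=32$. For $0\le t\le15$ the configuration is
\[
\sigma=2134,\quad x=(8,16,24+t,32+t),\quad y=(-16,8,24+t,32+t).
\]
At $t=16$ the pair $\{2,3\}$ is tight, and the permutation becomes $3124$. At $t=40$ the pair $\{3,4\}$ is tight, and it becomes the $4$-cycle $4123$. The descent set is $\{1\}$ throughout.
\end{example}

\section{Cyclic descent extensions}\label{sec:CDE}

\subsection{One cycle}

\begin{proposition}\label{prop:one}
If $n$ is not square-free, then $\Cl_{(n)}$ has an explicit cyclic descent extension with $p^n=\mathrm{id}$, computable in polynomial time.
\end{proposition}

\begin{proof}
The Robinson--Schensted correspondence $\sigma\mapsto(P,Q)$ satisfies $\Des(P)=\Des(\sigma^{-1})$ and $\Des(Q)=\Des(\sigma)$. By Theorem~\ref{thm:maj} we may thus replace $\Cl_{(n)}$ by the set of pairs $(P,Q)$ of standard tableaux of a common shape with $\maj(P)\equiv1\pmod n$, equipped with the statistic $\Des(Q)$. If the shape is not a hook, keep $P$ and apply Theorem~\ref{thm:Huang} to $Q$.

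A hook tableau is determined by its descent set $S\subseteq[n-1]$, which is arbitrary, and its shape is $(n-|S|,1^{|S|})$. Regard $S$ as a set of nonzero elements of $\ZZ/n\ZZ$. Let $q$ be the least prime with $q^2\mid n$, and put $m:=n/q$. Then $m^2=0$ in $\ZZ/n\ZZ$, so $1-m$ and $1+m$ are mutually inverse units, and multiplication by either fixes $m$. Hence
\[
S\longmapsto(1-m)\cdot(S\cup\{m\})
\]
is a bijection from the sets of sum $1$ which do not contain $m$ onto the sets of sum $1$ which do.

This matches the hook tableaux $P$ in pairs $P_1,P_2$, having $k-1$ and $k$ descents for some $1\le k\le n-1$. Put
\[
\cDes(P_1,Q):=\Des(Q)\cup\{n\},\qquad\cDes(P_2,Q):=\Des(Q).
\]
For each matched pair, every $k$-subset of $[n]$ is obtained exactly once. Let $p$ rotate these subsets. Finally, apply Lemma~\ref{lem:order}.
\end{proof}

\subsection{Several cycles of the same length}

Let $n=rs$, where $r$ is not square-free. Let $(\cDes_0,p_0)$ be the extension on $\Cl_{(r)}$ from Proposition~\ref{prop:one}, so that $p_0^r=\mathrm{id}$. Order $\Cl_{(r)}$ lexicographically by the indicator word $b_1\cdots b_r$ of $\cDes_0(\sigma)$, breaking ties by the word $\sigma$. The indicator word is not constant, and that of $p_0^{-1}\sigma$ is $b_2\cdots b_rb_1$. Looking at the first place where they differ, we get
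\begin{equation}\label{eq:order}
\sigma\ne p_0^{-1}\sigma,\qquad \sigma>p_0^{-1}\sigma\iff1\in\cDes_0(\sigma).
\end{equation}

Let $\pi\in\Cl_{(r^s)}$, and call the supports of its cycles \emph{blocks}. Let $B(i)$ be the block containing $i$, let $\rk(i)\in[r]$ be the rank of $i$ in $B(i)$, and let $\gamma(i)$ be the next point of $B(i)$ in clockwise order. The \emph{state} of $i$ is
\[
\st(i):=p_0^{\,1-\rk(i)}(\pat(i))\in\Cl_{(r)}.
\]
States are compared in the order just defined. By~\eqref{eq:order} and $p_0^r=\mathrm{id}$,
\begin{equation}\label{eq:state}
\st(i)\ne\st(\gamma i),\qquad\st(i)>\st(\gamma i)\iff\rk(i)\in\cDes_0(\pat(i)).
\end{equation}

\begin{definition}\label{def:rect}
For $\pi\in\Cl_{(r^s)}$, the set $\cGDes(\pi)$ consists of all $i\in[n]$ for which, with addition modulo $n$, either
\begin{enumerate}
\item $\st(i)>\st(i+1)$; or
\item $\st(i)=\st(i+1)$, and $\gamma(i+1)$ precedes $\gamma(i)$ when the circle is read clockwise from $i$.
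\end{enumerate}
Again $\GDes(\pi):=\cGDes(\pi)\cap[n-1]$. The \emph{twisted rotation} $\rho$ adds $1$ modulo $n$ to all points of all blocks. It keeps the pattern of each block, except that it applies $p_0$ to the pattern of the block which contained $n$.
\end{definition}

Condition (2) plays the role of the condition on crossing chords in~\cite{AR}.

\begin{observation}\label{obs:rect}
We have $\rho^n=\mathrm{id}$, $\cGDes(\rho\pi)=1+\cGDes(\pi)$, and $\varnothing\subsetneq\cGDes(\pi)\subsetneq[n]$.
\end{observation}

\begin{proof}
In $n$ steps $p_0$ is applied $r$ times to each pattern. Since $p_0^r=\mathrm{id}$, the state of $i+1$ in $\rho\pi$ equals the state of $i$ in $\pi$ for every $i$, which gives equivariance. By~\eqref{eq:state} the states are not all equal, so they both rise and fall around the circle.
\end{proof}

\begin{proposition}\label{prop:rect}
There is an explicit bijection $\Phi$ of $\Cl_{(r^s)}$ with $\GDes(\Phi(\pi))=\Des(\pi)$, computable in both directions in time polynomial in $n$ and $s!$.
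\end{proposition}

The proof needs two lemmas, both concerning cycles with equal patterns.

\begin{lemma}\label{lem:peel}
Let $\sigma\in\Cl_{(r)}$. On the set of $\pi\in S_{kr}$ all of whose cycles have pattern $\sigma$, we have $\Des(\pi)\sim\Des(\rk\circ\pi,\ \pi)$.
\end{lemma}

\begin{proof}
Number the blocks in increasing order of their minima, and give the point of rank $j$ in block $b$ the name $(b,j)$. Then $\pi$ becomes the permutation $f(b,j)=(b,\sigma(j))$ of $V=[k]\times[r]$. For each rank, fix the relative order of the $k$ points of that rank. Let $\Po$ be generated by these $r$ chains and by the $k$ blocks. The permutations with these relative orders are the $f^P$ for $P\in L(\Po)$, each obtained once. Let $Q_0\in L(\Po)$ list the points by increasing rank. We must show that $D(P,P)\sim D(P,Q_0)$.

For $U\subseteq V$, let $\varphi_U(P)$ be the linear extension of $\Po$ which agrees with $P$ on $V\setminus U$ and is lexicographically first with respect to $Q_0$. It is found greedily. We have $\varphi_\varnothing(P)=P$ and $\varphi_V(P)=Q_0$. Enlarge $U$ one point at a time, treating the blocks in order and adding the points of block $b$ in the order $v,fv,f^2v,\dots$, where $v=(b,1)$. It suffices to show, for each step $U\subset U'$, that
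\[
D(P,\varphi_U(P))\sim D(P,\varphi_{U'}(P)).
\]

Fix the restriction of $P$ to $V\setminus U$, and add this chain to $\Po$. On the linear extensions of the enlarged poset, $Q:=\varphi_U(P)$ and $Q':=\varphi_{U'}(P)$ are constant. To apply Lemma~\ref{lem:flip} to their pullbacks under $f$, we check that $Q$ and $Q'$ agree on the image under $f$ of each generating chain. The image of a block or of a rank is a block or a rank, on which all members of $L(\Po)$ agree. For the new chain, $f(U)=U'\setminus\{v\}$, so
\[
f(V\setminus U)=(V\setminus U')\cup\{v\}.
\]
Both $Q$ and $Q'$ agree with $P$ on $V\setminus U'$, and $v$ lies below all of $V\setminus U'$ in $\Po$. This completes the proof.
\end{proof}

For $D_1,\dots,D_r\subseteq[k-1]$ let
\[
\F(D_1,\dots,D_r):=\{(\tau_1,\dots,\tau_r)\in S_k^r:\ \tau_r\cdots\tau_1=\mathrm{id},\ \Des(\tau_j)=D_j\ (\forall j)\}.
\]
The next lemma combines the encoding of Garsia and Gessel~\cite{GG}, the sieve of Gordon~\cite{Gordon}, and a bijective form of Solomon's theorem on products of descent classes~\cite{Solomon}.

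\begin{lemma}\label{lem:sieve}
Let $r\ge3$. For any rearrangement $D'_1,\dots,D'_r$ of $D_1,\dots,D_r$ there is an explicit bijection $\F(D_1,\dots,D_r)\to\F(D'_1,\dots,D'_r)$, computable in both directions in time polynomial in $r$ and $k!$.
\end{lemma}

\begin{proof}
The factors can be shifted cyclically, so it suffices to interchange $D_1$ and $D_2$.

First let $r=3$. For a triple $S=(S_1,S_2,S_3)$ of subsets of $[k-1]$, write $\bar S:=(S_2,S_1,S_3)$, and let $\F_\le(S)$ be the union of the $\F(D)$ over all $D\subseteq S$, componentwise. Put $\kappa_j(v):=|S_j\cap[v-1]|$. Assign to an element of $\F_\le(S)$ the multiset of vectors
\[
\bigl(\kappa_1(v),\ \kappa_2(\tau_1v),\ \kappa_3(\tau_2\tau_1v)\bigr)\qquad(v\in[k]).
\]
This is a bijection onto the multisets of $k$ vectors whose $j$th coordinates are $\kappa_j(1),\dots,\kappa_j(k)$, in some order, for each $j$. Indeed, $v$, $\tau_1v$ and $\tau_2\tau_1v$ are three numberings of the vectors, and the $j$th coordinate weakly increases in the $j$th numbering. The condition $\Des(\tau_j)\subseteq S_j$ says that vectors with equal $j$th coordinates keep their order in the cyclically next numbering. So the numberings are lexicographic in the coordinates $123$, $231$ and $312$, with equal vectors in the same order in all three. This describes the inverse.

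Interchanging the first two coordinates now gives a bijection $\theta_S:\F_\le(S)\to\F_\le(\bar S)$. Define $\Theta_S:\F(S)\to\F(\bar S)$ recursively as follows. Apply $\theta_S$; then, as long as the result lies in $\F(\bar D)$ for some $D\subsetneq S$, apply $\theta_S\Theta_D^{-1}$. All the steps are injective, and the starting point is not in the image of any $\Theta_D^{-1}$, so no element recurs and the process stops. Running it backwards gives the inverse. All the maps $\Theta_S$ can be tabulated in time $8^k\,k!^2\,k^{O(1)}$.

For $r>3$, put $\nu:=\tau_r\cdots\tau_3$ and apply the preceding bijection to $(\tau_1,\tau_2,\nu)$. The new third factor $\nu'$ has $\Des(\nu')=\Des(\nu)$. It remains to convert factorizations of $\nu$ into factorizations of $\nu'$, keeping the descent sets of the factors. Sorting as in Lemma~\ref{lem:flip} leads from $\nu$ to $\nu'$ by interchanges of values $v,v+1$ in non-adjacent positions. So assume that $\nu'=(v,v+1)\nu$ is one such step.

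If $v$ and $v+1$ are not in adjacent positions of $\tau_r$, replace $\tau_r$ by $(v,v+1)\tau_r$, which has the same descent set. Otherwise $(v,v+1)\tau_r=\tau_r(w,w+1)$ for some $w$; keep $\tau_r$ and continue with $w$ and $\tau_{r-1}$. The transposition is absorbed by $\tau_3$ at the latest, since $v$ and $v+1$ are not in adjacent positions of $\nu$. The same procedure reverses the step.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rect}]
We pass from $\Des$ to $\GDes$ in four steps.

\smallskip\noindent\emph{Step 1.}
Apply Corollary~\ref{cor:sep}. Then apply Lemma~\ref{lem:peel} to $\pi_A$ for each fiber $A$ of $\pat$, keeping the fibers. This gives
\[
\Des(\pi)\sim\Des(\pat,\pi)\sim\Des(\pat,\ \rk\circ\pi,\ \pi).
\]

\smallskip\noindent\emph{Step 2.}
We claim that $\Des(\pat,\rk\circ\pi,\pi)\sim\Des(\st,\rk,\pi)$. Use Corollary~\ref{cor:flip}, with the orders given by these two triples, and with $\Po_\pi$ generated by the blocks and by the fibers of $(\pat,\rk)$, in their natural order.

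In either triple, two points are tied in the first two entries exactly when they lie in one such fiber, and then so do their images. Hence the orders agree on each fiber. By~\eqref{eq:state} they agree on consecutive points of a block. Renaming by a linear extension preserves patterns, ranks and the order of each fiber, which gives (i). If $\pi^P=\pi^{P'}$, then $P_i\mapsto P'_i$ preserves each fiber and its order, which gives (ii).

\smallskip\noindent\emph{Step 3.}
From now on fix the word $\st$, and let $I_1<\dots<I_e$ be the maximal intervals of $[n]$ on which it is constant. Between consecutive intervals, both $\Des(\st,\rk,\pi)$ and $\GDes(\pi)$ agree with $\Des(\st)$. We may thus restrict attention to descents inside the intervals.

By~\eqref{eq:state}, a block meets each interval at most once. So the elements of $W$ are increasing on each block. Conjugating $\pi$ by such an element therefore preserves the word $\st$, and conjugates the permutation $\gamma$ as well. The pattern of a block is the state on the first interval that it meets. Hence $\pi$ and $\gamma$ determine each other. Moreover, the itinerary of $i$ under $\pi$, and also its itinerary under $\gamma$, carries exactly the same information as the pair
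\[
\delta(i):=\bigl(\iota(i),\ \iota(B(i))\bigr).
\]
Here the sets $\iota(B(i))$ are compared lexicographically. In particular, $\rk(i)$ is a function of the itinerary. Lemma~\ref{lem:itin}, applied once to $\pi$ and once to $\gamma$, gives
\[
\Des(\iota,\rk,\pi)\sim\Des(\delta,\pi),\qquad
\Des(\delta,\gamma)\sim\Des\bigl(\iota,\ (\iota\circ\gamma-\iota)\bmod e,\ \gamma\bigr).
\]
Inside the intervals, the first of these four statistics is $\Des(\st,\rk,\pi)$ and the last is $\GDes(\pi)$.

\smallskip\noindent\emph{Step 4.}
It remains to pass from $\Des(\delta,\pi)$ to $\Des(\delta,\gamma)$. Fix also the word $\delta$. This fixes the descents between points of different fibers of $\delta$.

Consider a set $E\subseteq[e]$ which equals $\iota(B)$ for exactly $k\ge1$ blocks $B$. These blocks have a common pattern $\sigma$, and their union consists of $r$ fibers $K_1<\dots<K_r$ of $\delta$, each of size $k\le s$. The blocks may be any partition of this union into transversals, independently for different $E$.

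Identify each $K_j$ with $[k]$ in increasing order. Such a partition is encoded by the maps $\pi:K_j\to K_{\sigma(j)}$, listed for $j=1,\sigma(1),\sigma^2(1),\dots$. These form an arbitrary $r$-tuple with product $\mathrm{id}$. It is encoded in the same way by the maps $\gamma:K_j\to K_{j+1}$, listed for $j=1,\dots,r$, with $K_{r+1}:=K_1$. Lemma~\ref{lem:sieve} thus gives a bijection on these partitions which carries the descent set of $\pi|_{K_j}$ to that of $\gamma|_{K_j}$, for every $j$. Applying it for each $E$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If $\lambda=(r^s)$, take $\cGDes$ and $\rho$ from Definition~\ref{def:rect}, and $\Phi$ from Proposition~\ref{prop:rect}. Otherwise take $\cGDes$ from Definition~\ref{def:geo} and $\Phi$ from Theorem~\ref{thm:geo}, and let $\rho(\pi):=c\pi c^{-1}$ with $c=(1,2,\dots,n)$. The three assertions of Observation~\ref{obs:rect} hold in this case too: the first two are immediate, and the third holds because $\ell$ is not constant. Define
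\begin{equation}\label{eq:final}
\cDes:=\cGDes\circ\,\Phi,\qquad p:=\Phi^{-1}\circ\rho\circ\Phi.
\end{equation}
The extension axiom is the identity $\GDes\circ\,\Phi=\Des$. The other two axioms and $p^n=\mathrm{id}$ are inherited from $(\cGDes,\rho)$. Since $\cGDes$ and $\rho^{\pm1}$ take polynomial time, the time bounds are those of $\Phi^{\pm1}$. \qed

\begin{remark}
Dropping the non-Escher axiom adds no classes beyond those treated in~\cite{AR}. An extension violating it needs a permutation with descent set $\varnothing$ or $[n-1]$, and both such permutations are involutions.
\end{remark}

\section{Matchings revisited, and an open problem}\label{sec:final}

Adin and Roichman proved in~\cite[Theorem 6.6]{AR} that, on matchings of $n$ points with $k$ unmatched points, the triple (their geometric descent set, crossing number, nesting number) has the same distribution as (descent set, nesting number, crossing number). In~\cite[Problem 6.7]{AR} they asked for an explicit bijection.

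Their proof has one implicit step. For a fixed-point-free involution $\sigma\in S_{n-k}$, it needs a descent-set-preserving bijection from the shuffles of $\sigma$ with the word $n-k+1,\dots,n$ onto the involutions in $S_n$ whose $2$-cycles are arranged as in $\sigma$. This is the inverse of the bijection in Lemma~\ref{lem:sep}, with $f$ acting as $\sigma$ on $A$ and as the identity on $B$. That lemma therefore solves their problem.

Finally, every bijection in this paper is fast, apart from the case $r=3$ of Lemma~\ref{lem:sieve} and the maps which call it. A solution of the following problem would make Theorem~\ref{thm:main} polynomial in $n$ for all cycle types.

\begin{problem}
Find a bijection $\F(D_1,D_2,D_3)\to\F(D_2,D_1,D_3)$ which is computable, in both directions, in time polynomial in $k$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AEGR} R.\,M. Adin, S. Elizalde, I.\,M. Gessel and Y. Roichman, \emph{Shuffles of permutations in cycle form}, preprint (2026), arXiv:2611.15723.

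\bibitem{AHR} R.\,M. Adin, P. Heged\"us and Y. Roichman, \emph{Higher Lie characters and cyclic descent extension on conjugacy classes}, Algebr. Comb. 6 (2023), 1557--1591.

\bibitem{ARR} R.\,M. Adin, V. Reiner and Y. Roichman, \emph{On cyclic descents for tableaux}, Int. Math. Res. Not. (2020), no. 24, 10231--10276.

\bibitem{AR} R.\,M. Adin and Y. Roichman, \emph{Cyclic descents, matchings and Schur-positivity}, Electron. J. Combin. 30 (2023), Paper 2.41; arXiv:2210.14839.

\bibitem{AS} C. Ahlbach and J.\,P. Swanson, \emph{Cyclic sieving, necklaces, and branching rules related to Thrall's problem}, Electron. J. Combin. 25 (2018); arXiv:1808.06043.

\bibitem{BS} D. Baker-Jarvis and B.\,E. Sagan, \emph{Bijective proofs of shuffle compatibility results}, Adv. in Appl. Math. 113 (2020); arXiv:1906.07270.

\bibitem{Cellini} P. Cellini, \emph{Cyclic Eulerian elements}, European J. Combin. 19 (1998), 545--552.

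\bibitem{Elizalde} S. Elizalde, \emph{Descent sets of cyclic permutations}, Adv. in Appl. Math. 47 (2011), 688--709.

\bibitem{GG} A.\,M. Garsia and I.\,M. Gessel, \emph{Permutation statistics and partitions}, Adv. Math. 31 (1979), 288--305.

\bibitem{GR} I.\,M. Gessel and C. Reutenauer, \emph{Counting permutations with given cycle structure and descent set}, J. Combin. Theory Ser. A 64 (1993), 189--215.

\bibitem{Gordon} B. Gordon, \emph{Sieve-equivalence and explicit bijections}, J. Combin. Theory Ser. A 34 (1983), 90--93.

\bibitem{Huang} B. Huang, \emph{Cyclic descents for general skew tableaux}, J. Combin. Theory Ser. A 169 (2020); arXiv:1808.04918.

\bibitem{Klyachko} A.\,A. Klyachko, \emph{Lie elements in the tensor algebra}, Siberian Math. J. 15 (1974), 914--920.

\bibitem{KW} W. Kra\'skiewicz and J. Weyman, \emph{Algebra of coinvariants and the action of a Coxeter element}, Bayreuth. Math. Schr. 63 (2001), 265--284.

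\bibitem{LP} T. Lam and A. Postnikov, \emph{Alcoved polytopes, I}, Discrete Comput. Geom. 38 (2007), 453--478.

\bibitem{Rhoades} B. Rhoades, \emph{Cyclic sieving, promotion, and representation theory}, J. Combin. Theory Ser. A 117 (2010), 38--76.

\bibitem{Solomon} L. Solomon, \emph{A Mackey formula in the group ring of a Coxeter group}, J. Algebra 41 (1976), 255--264.

\bibitem{EC1} R.\,P. Stanley, \emph{Enumerative Combinatorics, Vol.~1}, second edition, Cambridge Univ. Press, 2012.

\end{thebibliography}

\end{document}
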